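\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cvn}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\q}{\mathfrak q}
\newcommand{\ulim}{\lim\nolimits_\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Restate}[3]{\medskip\par\noindent
{\bf Theorem \ref{#1} (#2).} {\it #3}\par\medskip}

\begin{document}

\title[Simple loops and quasi-isometric rigidity]{Simple loops, relative
hyperbolicity,\\ and quasi-isometric rigidity}
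\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorem of Behrstock, Dru\c{t}u and
Mosher. A non-relatively hyperbolic group which embeds quasi-isometrically
in an asymptotically tree-graded space stays uniformly close to one
peripheral subset. Consequently, hyperbolicity relative to non-relatively
hyperbolic subgroups is preserved by quasi-isometries, as are the
quasi-isometry types of these subgroups. The proof treats all translates of
the embedding at once and checks the tree-graded axioms directly on simple
loops in asymptotic cones. It needs neither fat polygons nor boundaries.
Dru\c{t}u's theorem on asymptotically tree-graded groups, the main input to
the original proof, follows from the same argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Relatively hyperbolic groups, introduced by Gromov \cite{Gr1}, come with a
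distinguished collection of peripheral subgroups, and a basic question is
whether a quasi-isometry has to respect it. Schwartz \cite{Sch} showed that
it does for non-uniform lattices in rank one Lie groups, outside the case
of the hyperbolic plane. Dru\c{t}u and Sapir \cite{DS} treated peripheral
subgroups having an asymptotic cone without cut-points. Their method rests
on a metric version of relative hyperbolicity, the notion of an
\emph{asymptotically tree-graded} (ATG) space, recalled in
Section~\ref{s:prel}. Behrstock, Dru\c{t}u and Mosher \cite{BDM} then
obtained rigidity assuming only that the peripheral subgroups are not
themselves relatively hyperbolic. The purpose of this paper is to give a
short proof of their theorem.

\begin{cvn}
Ambient groups are finitely generated and carry word metrics, and
collections of peripheral subgroups are finite. We allow a group to be
hyperbolic relative to itself. Hyperbolicity relative to the empty
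collection means hyperbolicity. A group is \emph{not relatively hyperbolic
(NRH)} if it is not hyperbolic relative to any collection of proper
subgroups. Thus an NRH group is not hyperbolic, and in particular is
infinite.
\end{cvn}

The result has two parts, Theorems 4.1 and 4.8 of \cite{BDM}.

\Restate{t:nrh}{NRH groups are peripheral}{Let $X$ be a metric space which
is ATG with respect to $\cA$, and let $L\ge1$, $C\ge0$. There is a constant
$R=R(L,C,X,\cA)$ such that every $(L,C)$--quasi-isometric embedding of
every NRH group into $X$ has its image in the $R$--neighborhood of a member
of $\cA$.}

\Restate{t:rigid}{Rigidity}{Let $\Gamma$ be hyperbolic relative to a
collection $\cG$ of proper, finitely generated, NRH subgroups. Then every
group $\Gamma'$ quasi-isometric to $\Gamma$ is hyperbolic relative to a
collection $\cH$ of proper, finitely generated subgroups such that $\cG$
and $\cH$ represent the same quasi-isometry classes.}

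We deduce both from Theorem~\ref{t:main}, which says that any group
quasi-isometrically embedded in $X$ is hyperbolic relative to subgroups
whose cosets are sent uniformly close to members of $\cA$. The difficulty
is that the embedding is not equivariant, so these subgroups have to be
constructed.

We know of two earlier ways to do this. In \cite{BDM}, the ATG structure is
pulled back to the group by means of Dru\c{t}u's criterion involving fat
hexagons. The subgroups are then supplied by the main theorem of \cite{Dr},
that a group which is ATG as a metric space is relatively hyperbolic. Much
of \cite{Dr} goes into the hexagon criterion, the obstacle being that a
geodesic in an asymptotic cone need not be a limit of geodesics. The recent
extension to totally disconnected groups \cite{MT} follows the same route.
The second way, due to Gerasimov and Potyagailo \cite{GP}, applies when the
target is a group. It uses Floyd boundaries and Gerasimov's theorems on
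convergence actions, and it also covers polynomially distorted maps.

Our starting point is Dru\c{t}u's idea \cite[\S1.3]{Dr} of making an ATG
structure equivariant by intersecting its translates. Given an embedding
$\q\colon G\to X$ and a function $\ell\colon G\to\cA$, we consider
\[
\delta(x,\ell)=\sup_{g\in G}\dist\bigl(\q(gx),\ell(g)\bigr).
\]
The sublevel sets of $\delta(\cdot,\ell)$ are such intersections, and $G$
permutes them. What is new is the proof that they form an ATG structure.
For \emph{every} sequence $(g_n)$ in $G$, the maps $x\mapsto\q(g_nx)$ send
a simple loop in an asymptotic cone of $G$ to a simple loop in an
asymptotic cone of $X$, and hence into a piece. Taking the worst $g_n$ at
each scale gives an estimate for all translates simultaneously
(Lemma~\ref{l:loop}). The loop is never approximated by polygons, so the
obstacle above does not arise. The radius $R$ is visibly independent of
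$G$, as it is chosen before $G$ is.

We quote two results, both from \cite{DS} and both also used in
\cite{BDM}. One is the elementary fact that a simple loop in a tree-graded
space lies in a piece. The other is the equivalence of the asymptotic cone
definition of relative hyperbolicity with the classical ones, which serves
only to translate hypotheses and conclusions. No result of \cite{BDM},
\cite{Dr} or \cite{GP} is used. We do not discuss thickness, the other
subject of \cite{BDM}.

\medskip

Section~\ref{s:prel} fixes the definitions, and Section~\ref{s:est} derives
two estimates from them. In Section~\ref{s:rigid} we state
Theorem~\ref{t:main} and deduce the theorems above. Its proof occupies
Section~\ref{s:proof}.

\section{Preliminaries}\label{s:prel}

We write $\cN_r(A)=\{x:\dist(x,A)<r\}$. A map $\q$ is an
\emph{$(L,C)$--quasi-isometric embedding} if for all $x,y$
\[
L^{-1}\dist(x,y)-C\le\dist(\q(x),\q(y))\le L\dist(x,y)+C.
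\]

Let $\omega$ be a non-principal ultrafilter on the positive integers,
$(o_n)$ a sequence in a metric space $X$, and $(d_n)$ positive numbers with
$\ulim d_n=\infty$. The ultralimit of the pointed spaces
$(X,\dist/d_n,o_n)$ is the \emph{asymptotic cone} of $X$ with observation
points $o_n$ and scaling constants $d_n$. We write $r_n=o(d_n)$ when
$\ulim r_n/d_n=0$, and ``$\omega$--a.s.''\ for ``for all $n$ in some member
of $\omega$''. Subsets $A_n\subset X$ have a closed limit set $\ulim A_n$
in the cone, and
\[
\dist(\ulim x_n,\ulim A_n)=\ulim \dist(x_n,A_n)/d_n.
\]
Asymptotic cones are complete, and those of a group are geodesic. A
sequence of $(L,C)$--quasi-isometric embeddings $\q_n\colon Y_n\to X$ of
pointed spaces $(Y_n,o_n)$ induces an $L$--bi-Lipschitz embedding of the
ultralimit of $(Y_n,\dist/d_n,o_n)$ into the cone of $X$ with observation
points $\q_n(o_n)$ and scaling constants $d_n$.

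\begin{defn}[\cite{DS}]
A complete geodesic space $\F$ is \emph{tree-graded} with respect to a
family of closed geodesic subsets, its \emph{pieces}, if
\begin{itemize}
\item[$(T_1)$] two distinct pieces share at most one point;
\item[$(T_2)$] each non-trivial simple geodesic triangle lies in a piece.
\end{itemize}
A metric space $X$ is \emph{asymptotically tree-graded (ATG)} with respect
to a family $\cA$ of non-empty subsets if each of its asymptotic cones is
tree-graded with respect to the non-empty limit sets $\ulim A_n$, where
$A_n\in\cA$.
\end{defn}

As usual, the pieces are indexed by sequences modulo $\omega$ (this is
spelled out in \cite[\S2.2]{CHK}). So $(T_1)$ means that if $\ulim A_n$ and
$\ulim A'_n$ share two points, then $A_n=A'_n$ $\omega$--a.s. We do not
assume that $X$ is geodesic, and we allow a member of $\cA$ to be coarsely
dense. For a collection $\cH$ of subgroups of a group, $\cL\cH$ denotes the
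family of their left cosets.

Here are the two results we quote.

\begin{lem}[{\cite[Lemma 2.15]{DS}}]\label{l:DS}
In a tree-graded space, every simple loop lies in a piece.
\end{lem}

\begin{thm}[{Dru\c{t}u--Osin--Sapir \cite[Theorem 8.5 and Appendix]{DS}}]
\label{t:DOS}
Let $\cH$ be a finite collection of finitely generated subgroups of a
finitely generated group $G$. Then $G$ is hyperbolic relative to $\cH$
exactly when it is ATG with respect to $\cL\cH$.
\end{thm}

For empty $\cH$ this is Gromov's characterization of hyperbolic groups as
those whose asymptotic cones are all real trees \cite{Gr2}. We also need a
standard consequence of Lemma~\ref{l:DS} (compare \cite[\S2.1]{DS}).

\begin{lem}\label{l:avoid}
If points $u,v$ of a tree-graded space are joined by a path disjoint from a
piece $P$, then $\dist(u,v)\le\dist(u,P)+\dist(v,P)$.
\end{lem}

\begin{proof}
Take geodesics from $u$ and from $v$ to arbitrary points of $P$, and stop
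them at their first points $u',v'$ in $P$. It suffices to show that
$u'=v'$. If not, the union of these two geodesics and the given path
contains an arc from $u'$ to $v'$ whose interior misses $P$. Together with
a geodesic in $P$, this arc forms a simple loop. By Lemma~\ref{l:DS} and
$(T_1)$ the loop lies in $P$, a contradiction.
\end{proof}

\section{Peripheral subsets and quasi-geodesics}\label{s:est}

For geodesic spaces, the next two estimates are versions of property
$(\alpha_1)$ of \cite[Theorem 4.1]{DS} and property $(\beta_2)$ of
\cite{Dr}; see also \cite[\S4]{Si}. We prove them from the definition.

\begin{lem}\label{l:est}
Let $X$ be ATG with respect to $\cA$, and let $L\ge1$, $C\ge0$. There is
$M=M(L,C,X,\cA)\ge1$ with the following properties.
\begin{itemize}
\item[(a)] If $x$ and $y$ are both at distance at most $r$ from each of two
distinct members of $\cA$, then $\dist(x,y)\le M(r+1)$.
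\item[(b)] Let $a\le0\le b$ be integers, let $c\colon[a,b]\cap\Z\to X$ be
an $(L,C)$--quasi-isometric embedding, and let $A\in\cA$. If
$\dist(c(a),A)\le|a|/M$ and $\dist(c(b),A)\le|b|/M$, then
$\dist(c(0),A)\le M$.
\end{itemize}
\end{lem}

\begin{proof}
Both properties persist when $M$ increases, so we may treat them
separately.

(a) Suppose that $x_n,y_n,r_n$ and $A_n\ne A'_n$ violate (a) with $M=n$.
Use observation points $x_n$ and scaling constants $d_n=\dist(x_n,y_n)$.
Then $r_n=o(d_n)$, so the distinct points $\ulim x_n$ and $\ulim y_n$ lie
in both $\ulim A_n$ and $\ulim A'_n$. This contradicts $(T_1)$.

(b) Suppose that $a_n,b_n,c_n,A_n$ violate (b) with $M=n^2$, and put
$f_n(t)=\dist(c_n(t),A_n)$. Let $s_n$ maximize $f_n(t)-|t|/n$, and set
$d_n=f_n(s_n)$. Comparing $s_n$ with $0$ and with an arbitrary $t$ gives
\begin{equation}\label{e:max}
d_n>n^2+\frac{|s_n|}{n},\qquad f_n(t)\le d_n+\frac{|t-s_n|}{n}.
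\end{equation}
At an endpoint $e\in\{a_n,b_n\}$, the hypothesis and the first inequality
give
\begin{equation}\label{e:end}
f_n(e)\le\frac{|e|}{n^2}\le\frac{|e-s_n|}{n^2}+\frac{d_n}{n}.
\end{equation}
Base the domain of $c_n$ at $s_n$, base $X$ at $c_n(s_n)$, and rescale both
by $1/d_n$. In the limit we obtain an $L$--bi-Lipschitz path $c$ in a cone
of $X$, defined on a closed, possibly unbounded interval $I\subset\R$
containing $0$. Put $P=\ulim A_n$ and $f(t)=\dist(c(t),P)$. Then $f(0)=1$,
so $P$ is non-empty and is a piece. Moreover $f\le1$ by \eqref{e:max}, and
$f$ vanishes at each finite endpoint of $I$ by \eqref{e:end}.

Let $J$ be the component of $\{t\in I:f(t)>0\}$ containing $0$. By
Lemma~\ref{l:avoid},
\[
|s-t|\le L\bigl(f(s)+f(t)\bigr)\le2L\qquad\text{for all }s,t\in J.
\]
So $J$ is a bounded open interval, and $f$ vanishes at both of its
endpoints. Letting $s$ and $t$ tend to these endpoints shows that $J$ has
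length zero, which is absurd.
\end{proof}

\begin{cor}\label{c:undist}
If a finitely generated group $G$ is ATG with respect to $\cL\cH$, then
each $H\in\cH$ is finitely generated and undistorted.
\end{cor}

\begin{proof}
Let $h\in H$ have length $k$ in $G$. By Lemma~\ref{l:est}(b), each vertex
of a geodesic from $1$ to $h$ is within $M=M(1,0,G,\cL\cH)$ of $H$. Hence
$h$ is a product of $k$ elements of $H$, each of length at most $2M+1$ in
$G$.
\end{proof}

\section{Quasi-isometric embeddings and rigidity}\label{s:rigid}

\begin{thm}\label{t:main}
Let $X$ be ATG with respect to $\cA$, and let $L\ge1$, $C\ge0$. There is
$R=R(L,C,X,\cA)$ with the following property. For every finitely generated
group $G$ and every $(L,C)$--quasi-isometric embedding $\q\colon G\to X$,
there is a finite collection $\cH$ of infinite, finitely generated
subgroups of $G$ such that
\begin{itemize}
\item[(1)] $G$ is hyperbolic relative to $\cH$;
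\item[(2)] for each $B\in\cL\cH$ there is $A\in\cA$ with
$\q(B)\subset\cN_R(A)$.
\end{itemize}
\end{thm}

When $X$ is a group and $\cA$ consists of its peripheral cosets, this is
essentially \cite[Corollary 1.1]{GP}. When $\q$ is the identity, it gives
Dru\c{t}u's theorem \cite{Dr} that a group with an ATG structure, no member
of which is coarsely dense, is hyperbolic relative to proper subgroups. We
first derive the two theorems of the introduction.

\begin{thm}\label{t:nrh}
If the group $G$ in Theorem~\ref{t:main} is NRH, then
$\q(G)\subset\cN_R(A)$ for some $A\in\cA$.
\end{thm}

\begin{proof}
By (1), the collection $\cH$ must contain $G$. Apply (2) with $B=G$.
\end{proof}

\begin{thm}\label{t:rigid}
Let $\Gamma$ be hyperbolic relative to a collection $\cG$ of proper,
finitely generated, NRH subgroups, and let $\q\colon\Gamma'\to\Gamma$ be a
quasi-isometry. Then $\Gamma'$ is hyperbolic relative to a collection $\cH$
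of proper, finitely generated subgroups, and $\q$ induces, up to uniformly
bounded Hausdorff distance, a bijection $\cL\cH\to\cL\cG$. In particular,
$\cG$ and $\cH$ represent the same quasi-isometry classes.
\end{thm}

\begin{proof}
By Theorem~\ref{t:DOS}, $\Gamma$ is ATG with respect to $\cL\cG$. Apply
Theorem~\ref{t:main} to $\q$ to obtain $\cH$. Then $\Gamma'$ is ATG with
respect to $\cL\cH$, and $\q$ sends each member of $\cL\cH$ into a uniform
neighborhood of a member of $\cL\cG$.

Let $\bar\q$ be a quasi-inverse of $\q$. For $G\in\cG$ and
$\gamma\in\Gamma$, the maps $g\mapsto\bar\q(\gamma g)$ are quasi-isometric
embeddings $G\to\Gamma'$ with uniform constants, by
Corollary~\ref{c:undist}. By Theorem~\ref{t:nrh}, $\bar\q$ sends each
member of $\cL\cG$ into a uniform neighborhood of a member of $\cL\cH$.

We thus have maps $\cL\cH\to\cL\cG$ and $\cL\cG\to\cL\cH$. Under either
composition, a coset lies in a bounded neighborhood of its image. All these
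cosets are unbounded, so Lemma~\ref{l:est}(a) forces both compositions to
be the identity. Hence the two maps are inverse bijections, and $\q(B)$ is
at uniformly bounded Hausdorff distance from the coset corresponding to
$B\in\cL\cH$. The associated subgroups are undistorted, and are therefore
quasi-isometric.

Finally, if $\Gamma'\in\cH$, then $\cL\cH$ has just one member, by
Lemma~\ref{l:est}(a). So does $\cL\cG$, which is impossible because the
subgroups in $\cG$ are proper.
\end{proof}

\section{An invariant tree-graded structure}\label{s:proof}

We now prove Theorem~\ref{t:main}. Let $M$ be given by Lemma~\ref{l:est},
and put
\[
R=M+1,\qquad K=L(M+C).
\]
Fix $G$ and $\q$ as in the theorem. A \emph{label} is a function
$\ell\colon G\to\cA$. The group $G$ acts on labels on the left, by
$(h\ell)(g)=\ell(gh)$. For $x\in G$ define
\[
\delta(x,\ell)=\sup_{g\in G}\dist\bigl(\q(gx),\ell(g)\bigr)\in[0,\infty],
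\qquad B_\ell=\{x\in G:\delta(x,\ell)\le M\}.
\]
Then $\delta(hx,h\ell)=\delta(x,\ell)$, and so $hB_\ell=B_{h\ell}$. Each
map $x\mapsto\q(gx)$ is an $(L,C)$--quasi-isometric embedding. In
particular,
\begin{equation}\label{e:lip}
\delta(y,\ell)\le\delta(x,\ell)+L\dist(x,y)+C,
\end{equation}
and the estimates of Section~\ref{s:est} pass to $\delta$.

\begin{lem}\label{l:delta}
Let $x,y\in G$, and let $\ell,\ell'$ be labels.
\begin{itemize}
\item[(a)] If $\ell\ne\ell'$ and $\delta(x,\ell)$, $\delta(y,\ell)$,
$\delta(x,\ell')$, $\delta(y,\ell')$ are all at most $r$, then
$\dist(x,y)\le K(r+1)$.
\item[(b)] If a vertex $z$ of a geodesic from $x$ to $y$ satisfies
$\dist(x,z)\ge M\delta(x,\ell)$ and $\dist(y,z)\ge M\delta(y,\ell)$, then
$z\in B_\ell$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), pick $g$ with $\ell(g)\ne\ell'(g)$ and apply Lemma~\ref{l:est}(a)
to $\q(gx)$ and $\q(gy)$. For (b), number the vertices $p_t$ of the
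geodesic so that $p_0=z$. For every $g$, apply Lemma~\ref{l:est}(b) with
$c(t)=\q(gp_t)$ and $A=\ell(g)$.
\end{proof}

Let $\Lambda$ be the set of labels $\ell$ for which $B_\ell$ is infinite.
The peripheral subgroups will be stabilizers of such labels. The counting
argument that produces them is standard; compare \cite[\S5]{Dr}.

\begin{lem}\label{l:finite}
The sets $B_\ell$ with $\ell\notin\Lambda$ have uniformly bounded diameter.
The set $\Lambda$ consists of finitely many orbits. These have
representatives $\ell_1,\dots,\ell_m$ whose stabilizers $H_i$ satisfy
$H_i\subset B_{\ell_i}\subset\cN_\kappa(H_i)$ for some $\kappa$.
\end{lem}

\begin{proof}
Fix an integer $D>K(M+1)$, so that also $D>M^2$. Let $\Lambda_0$ be the set
of labels with $1\in B_\ell$ and $\diam B_\ell\ge4D$. For
$\ell\in\Lambda_0$, choose $y\in B_\ell$ with $\dist(1,y)\ge2D$, and let
$z$ be the vertex at distance $D$ from $1$ on a geodesic to $y$. Then
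$z\in B_\ell$ by Lemma~\ref{l:delta}(b). By Lemma~\ref{l:delta}(a), no
other label $\ell'$ has $1,z\in B_{\ell'}$. Since the sphere of radius $D$
is finite, so is $\Lambda_0$.

If $\diam B_\ell\ge4D$ and $x\in B_\ell$, then $x^{-1}\ell\in\Lambda_0$.
This proves the first two assertions, and lets us choose the $\ell_i$ in
$\Lambda_0$. As $1\in B_{\ell_i}$, we get $H_i\subset B_{\ell_i}$. Each
fiber of the map $B_{\ell_i}\to\Lambda_0$, $x\mapsto x^{-1}\ell_i$, lies in
a single right coset $H_ix$. So $B_{\ell_i}$ is covered by finitely many
right cosets of $H_i$, and lies in a bounded neighborhood of $H_i$.
\end{proof}

Now fix an asymptotic cone $\F$ of $G$, with scaling constants $d_n$. For a
sequence of labels $(\ell_n)$, set
\[
P(\ell_n)=\{\ulim x_n\in\F:\delta(x_n,\ell_n)=o(d_n)\}.
\]
By \eqref{e:lip}, the condition does not depend on the sequence
representing the point. Clearly $\ulim B_{\ell_n}\subset P(\ell_n)$. The
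next lemma is the key step.

\begin{lem}\label{l:loop}
Any three points on a simple loop in $\F$ lie in a common set $P(\ell_n)$.
\end{lem}

\begin{proof}
Represent the points by sequences $(x_n),(y_n),(z_n)$, and put
\[
r_n=\inf_\ell\,\max\{\delta(x_n,\ell),\delta(y_n,\ell),\delta(z_n,\ell)\}.
\]
It suffices to show that $r_n=o(d_n)$, since we may then choose $\ell_n$
attaining the infimum to within $1$. Suppose instead that
$r_n>\varepsilon d_n$ $\omega$--a.s., for some $\varepsilon>0$. The values
of a label can be chosen independently of one another. Hence
$\omega$--a.s.\ there is $g_n\in G$ such that no member of $\cA$ is within
$\varepsilon d_n$ of all three of
\[
\q(g_nx_n),\quad\q(g_ny_n),\quad\q(g_nz_n).
\]
The maps $x\mapsto\q(g_nx)$ induce a bi-Lipschitz embedding of $\F$ in an
asymptotic cone of $X$. The image of our loop is a simple loop, so by
Lemma~\ref{l:DS} it lies in a piece $\ulim A_n$. Thus all three points
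above are within $o(d_n)$ of $A_n$, contrary to the choice of $g_n$.
\end{proof}

\begin{prop}\label{p:atg}
The group $G$ is ATG with respect to $(B_\ell)_{\ell\in\Lambda}$.
\end{prop}

\begin{proof}
\emph{The pieces.} Suppose that $P(\ell_n)$ contains distinct points
$x=\ulim x_n$ and $y=\ulim y_n$. By Lemma~\ref{l:delta}(b), the vertices of
a geodesic $[x_n,y_n]$ lie in $B_{\ell_n}$, apart from an initial and a
terminal segment of length $o(d_n)$. So $\ulim[x_n,y_n]$ is a geodesic from
$x$ to $y$ inside $\ulim B_{\ell_n}$. Also
$\ulim\diam B_{\ell_n}=\infty$, so $\ell_n\in\Lambda$ $\omega$--a.s.\ by
Lemma~\ref{l:finite}. It follows that every limit set $\ulim B_{\ell_n}$ is
a geodesic subset, and that every $P(\ell_n)$ with at least two points
equals $\ulim B_{\ell_n}$ and is one of the proposed pieces.

\emph{Property $(T_1)$.} If $P(\ell_n)$ and $P(\ell'_n)$ share two points,
then Lemma~\ref{l:delta}(a), applied with $r=o(d_n)$, gives
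$\ell_n=\ell'_n$ $\omega$--a.s.

\emph{Property $(T_2)$.} Fix distinct points $x,y$ on a simple loop in
$\F$. For each point $z$ of the loop, Lemma~\ref{l:loop} provides a set
$P(\ell_n)$ containing $x$, $y$ and $z$. By the previous paragraph this set
does not depend on $z$. So it contains the whole loop, and by the first
paragraph it is a piece.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\cH=\{H_1,\dots,H_m\}$ be given by Lemma~\ref{l:finite}. These
subgroups are infinite because the sets $B_{\ell_i}$ are. The rule
$gH_i\mapsto g\ell_i$ is a bijection $\bigsqcup_iG/H_i\to\Lambda$, and
$gH_i$ is at Hausdorff distance at most $\kappa$ from $B_{g\ell_i}$. The
two families thus have the same limit sets, and $G$ is ATG with respect to
$\cL\cH$ by Proposition~\ref{p:atg}. Corollary~\ref{c:undist} shows that
each $H_i$ is finitely generated, and Theorem~\ref{t:DOS} gives (1).
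Finally, $H_i\subset B_{\ell_i}$ says that
$\dist(\q(gh),\ell_i(g))\le M<R$ for all $g\in G$ and $h\in H_i$. This is
(2).
\end{proof}

\begin{rmk}
The same argument gives the version for spaces noted in
\cite[Remark 4.3]{BDM}. Let $\q\colon Y\to X$ be a quasi-isometric
embedding of a geodesic space. Use $\q$ alone in place of its translates,
so that a label is a single set $A\in\cA$ and
$\delta(y,A)=\dist(\q(y),A)$. Omit Lemma~\ref{l:finite}, and let $\Lambda$
consist of all $A$ with $B_A\ne\emptyset$. In Lemma~\ref{l:delta}(b),
sample the geodesic at integer distances from $z$; this changes the
hypothesis by an additive constant, which is invisible in the cone. The
proofs of Lemma~\ref{l:loop} and Proposition~\ref{p:atg} then show that $Y$
is ATG with respect to the sets $B_A$. So if every ATG structure on $Y$ has
a coarsely dense member, then $\q(Y)$ lies in a bounded neighborhood of a
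member of $\cA$.
\end{rmk}

\begin{thebibliography}{BDM}

\bibitem[BDM]{BDM}
J.~Behrstock, C.~Dru\c{t}u and L.~Mosher, \emph{Thick metric spaces,
relative hyperbolicity, and quasi-isometric rigidity}, Math. Ann.
\textbf{344} (2009), 543--595; arXiv:math/0512592.

\bibitem[CHK]{CHK}
R.~Coulon, M.~Hull and C.~Kent, \emph{A Cartan--Hadamard type result for
relatively hyperbolic groups}, Geom. Dedicata \textbf{180} (2016),
339--371; arXiv:1311.0773.

\bibitem[Dr]{Dr}
C.~Dru\c{t}u, \emph{Relatively hyperbolic groups: geometry and
quasi-isometric invariance}, Comment. Math. Helv. \textbf{84} (2009),
503--546; arXiv:math/0605211.

\bibitem[DS]{DS}
C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of
groups}, with an appendix by D.~Osin and M.~Sapir, Topology \textbf{44}
(2005), 959--1058; arXiv:math/0405030.

\bibitem[GP]{GP}
V.~Gerasimov and L.~Potyagailo, \emph{Quasi-isometric maps and Floyd
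boundaries of relatively hyperbolic groups}, J. Eur. Math. Soc. \textbf{15}
(2013), 2115--2137; arXiv:0908.0705.

\bibitem[Gr1]{Gr1}
M.~Gromov, \emph{Hyperbolic groups}, in: Essays in Group Theory, MSRI
Publ.~8, Springer, 1987, 75--263.

\bibitem[Gr2]{Gr2}
M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric Group
Theory, Vol.~2, London Math. Soc. Lecture Note Ser.~182, Cambridge Univ.
Press, 1993.

\bibitem[MT]{MT}
A.~Mandal and R.~Tomar, \emph{Quasiisometry invariance of relatively
hyperbolic TDLC groups}, preprint (2026), arXiv:2609.29005.

\bibitem[Sch]{Sch}
R.~E.~Schwartz, \emph{The quasi-isometry classification of rank one
lattices}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{82} (1995),
133--168.

\bibitem[Si]{Si}
A.~Sisto, \emph{On metric relative hyperbolicity}, preprint (2012),
arXiv:1210.8081.

\end{thebibliography}

\end{document}
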